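\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The class formula by finite matrices]{The class formula for abelian $t$-modules\\ by finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fang's class formula for abelian $t$-modules. After $t$ is replaced by a power of itself, both sides of the formula are the limit of one explicit sequence of determinants of finite matrices. Only linear algebra and the convergence of the exponential series are needed.
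\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\noindent Fix a finite field $k$ with $q$ elements. Put $T=t^{-1}$, $\sO=k[[T]]$ and $F=k((T))$, and write $\val$ for the $T$-adic valuation on $F$ and on $F^m$. An element of $F^\times$ is \emph{monic} if it lies in $t^\Z(1+T\sO)$. If $M$ is a finite $k[t]$-module, $|M|\in k[t]$ denotes the characteristic polynomial of the action of $t$ on $M$. Up to a factor in $k^\times$, this is the determinant of any square matrix presenting $M$.

A \emph{lattice} in a finite dimensional $F$-vector space $V$ is a finitely generated $k[t]$-submodule $\Lambda$ for which $\Lambda\otimes_{k[t]}F\to V$ is bijective. Given two lattices, choose $\sigma\in{\rm GL}(V)$ with $\sigma\Lambda_1=\Lambda_2$, and let $[\Lambda_1:\Lambda_2]$ be the monic element of $k^\times\det\sigma$.

Let $K$ be any finite extension of $k(t)$. The integral closure $R$ of $k[t]$ in $K$ is a free $k[t]$-module of finite rank. We write $z$ for $t$ viewed in $R$, and set $K_\infty=R\otimes_{k[t]}F$. For a vector $x$, we write $\tau^s(x)=x^{(q^s)}$ for the vector of $q^s$-th powers of its entries. The following terminology is that of \cite{F}.

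\begin{defn}
An \emph{abelian $t$-module} $E$ of dimension $n$ over $R$ is given by an operator
$$\varphi_E(t)=A_0+A_1\tau+\cdots+A_r\tau^r,\qquad A_s\in M_n(R),\quad (A_0-zI_n)^n=0.$$
We allow $A_r=0$, and so may take $r\geq1$. For an $R$-algebra $B$, the $k[t]$-modules $E(B)$ and $\Lie(E)(B)$ are the space $B^n$ with $t$ acting by $\varphi_E(t)$ and by $A_0$, respectively.
\end{defn}

Since $q^n\geq n$, we have
\begin{equation}\label{power}
A_0^{q^n}=z^{q^n}I_n+(A_0-zI_n)^{q^n}=z^{q^n}I_n.
\end{equation}
Hence $\sum a_iA_0^i$ converges for every $\sum a_it^i\in F$, and this makes $\Lie(E)(K_\infty)$ an $F$-vector space. By \cite[Proposition 2.1.4]{A}, exactly one series $\exp_E=\sum_{s\geq0}e_s\tau^s$ with $e_s\in M_n(K_\infty)$ satisfies $e_0=I_n$ and $\exp_E\circ A_0=\varphi_E(t)\circ\exp_E$, and this series converges everywhere. It gives a $k[t]$-linear map $\Lie(E)(K_\infty)\to E(K_\infty)$. Put
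$$L(E/R)=\prod_{\fm\in{\rm Max}(R)}\frac{|\Lie(E)(R/\fm)|}{|E(R/\fm)|},\qquad
H(E/R)=\frac{E(K_\infty)}{E(R)+\exp_E(K_\infty^n)}.$$
Our aim is a new proof of the main theorem of \cite{F}.

\begin{thm}[Fang]\label{main}
For every abelian $t$-module $E$ over $R$, the product $L(E/R)$ converges in $F$, the module $H(E/R)$ is finite, both $\Lie(E)(R)$ and $\exp_E^{-1}(E(R))$ are lattices in $\Lie(E)(K_\infty)$, and
$$L(E/R)=[\Lie(E)(R):\exp_E^{-1}(E(R))]\cdot|H(E/R)|.$$
\end{thm}

\begin{rem}
The case $n=1$ is due to Taelman \cite{T}. Fang's proof uses determinants of complexes attached to shtukas and a theorem of V.~Lafforgue \cite{L}, which rests on Anderson's trace formula \cite{A2}. Demeslay \cite{De} gave a second proof by extending Taelman's method. That method needs a theory of determinants of nuclear operators, a trace formula proved by localization and commutator identities, and a theorem on covolumes for maps infinitely tangent to the identity. None of these tools is used here. Class formulas over other coefficient rings are proved in \cite{M}, \cite{ANT} and, most recently, by Caruso, Gazda and Lucas \cite{CGL}, who work with modules of Tate series in an extra variable. We do not treat those generalizations, nor the description of $H(E/R)$ by extension groups given in \cite{F}.
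\end{rem}

We will reduce to the case $A_0=zI_n$, where both sides can be computed explicitly. In that case fix a $k[t]$-basis $v_1,\ldots,v_m$ of $R^n$. It identifies $\Lie(E)(R)$ with $k[t]^m$ and $\Lie(E)(K_\infty)$ with $F^m$. The map $A_s\tau^s$ sends $\sum x_iv_i$ to $\sum x_i^{q^s}A_s\tau^s(v_i)$, so in these coordinates it is $x\mapsto B_sx^{(q^s)}$ with $B_s\in M_m(k[t])$. Expanding each $B_s$ in powers of $t$, we find that $\varphi_E(t)$ becomes
\begin{equation}\label{phi}
\varphi(x)=\sum_{(a,b)\in\Sigma}t^aC_{a,b}\,x^{(q^b)},\qquad C_{a,b}\in M_m(k).
\end{equation}
Here $\Sigma$ is a finite set of pairs of integers with $a\geq0$ and $0\leq b\leq r$. Its only pair with $b=0$ is $(1,0)$, and $C_{1,0}=I_m$.

\begin{defn}
Let $J$ be a subset of $\Z$, or a quotient ring $\Z/u$. Define the block matrix $\Phi_J=(\Phi_{ij})_{i,j\in J}$ by
$$\Phi_{ij}=\sum_{(a,b)\in\Sigma,\ q^bj-a=i}C_{a,b},$$
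where the condition $q^bj-a=i$ is read in $\Z$ or in $\Z/u$, respectively. For finite $J$, put $D_J=\det(1-T\Phi_J)\in1+Tk[T]$. Intervals such as $[1,d]$ are intervals of integers.
\end{defn}

These are the matrices of $\varphi$ on monomials. Indeed, \eqref{phi} gives
\begin{equation}\label{monomial}
\varphi(t^{-j}v)=\sum_it^{-i}\,\Phi_{ij}v\qquad(v\in k^m),
\end{equation}
both in $F^m$, with indices in $\Z$, and in $(k[t]/(t^u-1))^m$, with indices in $\Z/u$.

\begin{thm}\label{limit}
Suppose $A_0=zI_n$.

{\rm(1)} The product $L(E/R)$ converges, and $L(E/R)=\lim_{d\to\infty}D_{[1,d]}$.

{\rm(2)} The module $H(E/R)$ is finite, $\Lambda=\exp_E^{-1}(E(R))$ is a lattice in $F^m$, and
$$[k[t]^m:\Lambda]\cdot|H(E/R)|=\lim_{d\to\infty}D_{[1,d]}.$$
\end{thm}

\begin{rem}
Several ideas below come from earlier work. The plan of comparing each side with a determinant attached to $K_\infty/R$ is Taelman's \cite{T}. Lemma \ref{dwork} is a form of Dwork's trace formula \cite{Dw} reduced modulo the characteristic; Taguchi and Wan \cite{TW} applied Dwork's method to $L$-functions of Drinfeld modules. The identity \eqref{power} is used in \cite{F} and \cite{De} to show that $\Lie(E)(R)$ is a lattice, and changes of the coefficient ring occur in \cite{M} and \cite{ANT}. Lemma \ref{volume} is modelled on the presentation of a finite $k[t]$-module by its characteristic matrix, which also underlies the shtukas of \cite{T2} and \cite{F}.

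What we add is the exact formula of Lemma \ref{volume}, its comparison with $D_{[1,d]}$, and the use of \eqref{power} to remove the nilpotent part of $A_0$ from the whole theorem.
\end{rem}

Section 2 contains two lemmas on determinants. Theorem \ref{limit} is proved in section 3, and Theorem \ref{main} is deduced from it in section 4.

\section{Determinants and closed walks}

\noindent Throughout sections 2 and 3, $A_0=zI_n$ and $P$ is a positive integer. We will compute modulo $T^P$.

Let $G=(G_{ij})$ be a finite square matrix of $m\times m$ blocks over a commutative ring $S$. A \emph{closed walk} of length $\ell\geq1$ is a sequence of indices $j_0,j_1,\ldots,j_\ell=j_0$ such that all the blocks $G_{j_hj_{h-1}}$ are nonzero. We say that the walk \emph{uses} these blocks.

\begin{lem}\label{walk}
Let $T$ be an element of $S$ with $T^P=0$. Blocks of $G$ which are used by no closed walk of length less than $P$ can be replaced by zero without changing $\det(1-TG)$.
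\end{lem}

\begin{proof}
In terms of the scalar entries $g_{xy}$ of $G$,
$$\det(1-TG)=\sum_{Y}(-T)^{\#Y}\sum_{\sigma\in{\rm Sym}(Y)}{\rm sgn}(\sigma)\prod_{y\in Y}g_{\sigma(y)y},$$
where $Y$ runs over all sets of scalar indices. In a nonzero term we have $\#Y<P$, and each cycle of $\sigma$ gives a closed walk of length at most $\#Y$. So no nonzero term involves the blocks in question.
\end{proof}

\begin{lem}\label{dwork}
Let $u\geq P$ be an integer divisible by $q^\beta-1$ for all $1\leq\beta\leq rP$. Then for $d\gg0$,
$$D_{\Z/u}\cdot D_{[0,d]}\equiv1\pmod{T^P}.$$
\end{lem}

\begin{proof}
We first treat the entries of the $C_{a,b}$ as independent variables over $\Z$. For a word $w=((a_1,b_1),\ldots,(a_\ell,b_\ell))\in\Sigma^\ell$, let $\nu_J(w)$ be the number of sequences $j_0,\ldots,j_\ell$ in $J$ with
$$j_h=q^{b_h}j_{h-1}-a_h\quad(1\leq h\leq\ell),\qquad j_\ell=j_0.$$
Expanding the matrix power gives, for finite $J$,
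\begin{equation}\label{trace}
\tr(\Phi_J^\ell)=\sum_{w\in\Sigma^\ell}\nu_J(w)\tr(C_{a_\ell,b_\ell}\cdots C_{a_1,b_1}).
\end{equation}
The recursion yields $j_\ell=q^\beta j_0-\alpha$, where $\beta=b_1+\cdots+b_\ell$ and the integer $\alpha\geq0$ depends only on $w$. So in $\Z$ and in $\Z/u$ we are counting the solutions $j_0$ of
$$(q^\beta-1)j_0=\alpha.$$

Let $0<\ell<P$. If $\beta=0$, then $\alpha=\ell$, and there is no solution in either ring because $0<\ell<u$. If $\beta>0$, then $q^\beta-1$ divides $u$. There is then no solution in either ring unless $q^\beta-1$ divides $\alpha$, in which case there is one solution in $\Z$ and there are $q^\beta-1$ in $\Z/u$. The integer solution has $j_0\geq0$, and rotating the word shows that every $j_h\geq0$. Only finitely many words have length less than $P$, so for $d\gg0$ all these integer sequences lie in $[0,d]$. In every case we obtain
$$\nu_{\Z/u}(w)+\nu_{[0,d]}(w)=q^\beta\,\nu_{[0,d]}(w).$$

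Let $\Psi$ be the matrix obtained from $\Phi_{[0,d]}$ by replacing each $C_{a,b}$ with $q^bC_{a,b}$. By \eqref{trace},
$$\tr(\Phi_{\Z/u}^\ell)+\tr(\Phi_{[0,d]}^\ell)=\tr(\Psi^\ell)\qquad(0<\ell<P).$$
Over a $\Q$-algebra we have $\log\det(1-TG)=-\sum_{\ell\geq1}\tr(G^\ell)T^\ell/\ell$. Hence
$$\det(1-T\Phi_{\Z/u})\det(1-T\Phi_{[0,d]})\equiv\det(1-T\Psi)\pmod{T^P}.$$
Both sides are polynomials with integer coefficients, so we may give the variables their values in $k$. There $q=0$, and only the pair $(1,0)$ contributes to $\Psi$. Thus $\Psi$ becomes strictly triangular, and $\det(1-T\Psi)=1$.
\end{proof}

\section{Proof of Theorem \ref{limit}}

\noindent We begin with the Euler factors. For a nonzero ideal $I$ of $R$, put
$$\lambda(I)=\frac{|\Lie(E)(R/I)|}{|E(R/I)|}\in1+T\sO.$$
If $G_0$ and $G$ are the matrices of $A_0$ and $\varphi_E(t)$ on the $k$-vector space $(R/I)^n$, then $\lambda(I)=\det(1-TG_0)/\det(1-TG)$.

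\begin{lem}\label{euler}
{\rm(1)} We have $\lambda(I)=\prod_{\fm\supset I}\lambda(\fm)$.

{\rm(2)} If $\fm$ is a maximal ideal with $\dim_kR/\fm>rP$, then $\lambda(\fm)\equiv1\pmod{T^P}$.
\end{lem}

\begin{proof}
(1) By the Chinese remainder theorem we may assume that $I$ is a power of $\fm$. Filter $R/I$ by the powers of $\fm$. For $i\geq1$ the map $\tau$ is zero on $\fm^i/\fm^{i+1}$, so this graded piece contributes equally to the numerator and the denominator.

(2) Let $\kappa=R/\fm$ and $\delta=\dim_k\kappa$. Extend scalars to $\kappa$, and identify $\kappa\otimes_k\kappa$ with $\kappa^{\Z/\delta}$ by $x\otimes y\mapsto(x^{q^i}y)_i$. Then $G$ becomes a matrix of $n\times n$ blocks indexed by $\Z/\delta$, to which $A_s\tau^s$ contributes only in the positions $(i,i+s)$. Its block diagonal part is $G_0$. As $rP<\delta$, a closed walk of length less than $P$ uses only diagonal blocks. Now apply Lemma \ref{walk}, with blocks of size $n$, over $\kappa[T]/(T^P)$.
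\end{proof}

\begin{proof}[Proof of Theorem \ref{limit} (1)]
The product converges by Lemma \ref{euler} (2). Put $u=q^{(rP)!}-1$, which satisfies the hypothesis of Lemma \ref{dwork}. Every $\fm$ with $\dim_kR/\fm\leq rP$ contains $z(z^u-1)$, and no $\fm$ contains both factors. So Lemma \ref{euler} gives
$$L(E/R)\equiv\lambda(zR)\,\lambda((z^u-1)R)\pmod{T^P}.$$
By \eqref{phi} and \eqref{monomial}, the matrix of $\varphi$ on $(k[t]/t)^m$ is $\Phi_{\{0\}}$, and its matrix on $(k[t]/(t^u-1))^m$ is $\Phi_{\Z/u}$. Therefore
$$\lambda(zR)=\frac1{D_{\{0\}}},\qquad\lambda((z^u-1)R)=\frac{(1-T^u)^m}{D_{\Z/u}}.$$
Since $\Phi_{i0}=0$ for integers $i>0$, we have $D_{[0,d]}=D_{\{0\}}D_{[1,d]}$. By Lemma \ref{dwork}, for $d\gg0$,
$$L(E/R)\equiv\frac1{D_{\{0\}}D_{\Z/u}}\equiv\frac{D_{[0,d]}}{D_{\{0\}}}=D_{[1,d]}\pmod{T^P}.$$
As $P$ is arbitrary, this proves (1).
\end{proof}

We turn to the other side of the formula. In our coordinates, $\exp_E(x)=x+\sum_{s\geq1}e'_sx^{(q^s)}$, where the columns of $e'_s$ are the coordinate vectors of the $e_s\tau^s(v_i)$. The $e'_s$ are bounded, because each series $\exp_E(v_i)$ converges. From this and \eqref{phi} we get an integer $c\geq0$ such that for all $x\in\sO^m$,
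\begin{equation}\label{estimate}
\val(\exp_E(x)-x)\geq2\val(x)-c,\qquad\val(\varphi(x)-tx)\geq2\val(x)-c.
\end{equation}
Fix $d>c$. On $T^d\sO^m$ the additive map $1-\exp_E$ raises valuations. Hence $\exp_E$ is a bijection of $T^d\sO^m$ which preserves valuations, with inverse $\sum_{i\geq0}(1-\exp_E)^i$.

Let $X=E(K_\infty)/E(R)$, that is, $F^m/k[t]^m$ with $t$ acting by $\varphi$. Inside $F^{md}=(F^m)^d$, on which $t$ acts by ordinary multiplication, consider
$$\sV=(k[t]^m)^{d-1}\oplus F^m,\qquad\sW=\sV\cap\sO^{md}=(k^m)^{d-1}\oplus\sO^m.$$
The first $d-1$ summands of $\sV$ are free and $\exp_E$ is $k[t]$-linear. So there is a unique $k[t]$-linear map $\pi:\sV\to X$ with
$$\pi(x_1,\ldots,x_d)=Tx_1+\cdots+T^{d-1}x_{d-1}+\exp_E(T^dx_d)$$
for $x_1,\ldots,x_{d-1}\in k^m$ and $x_d\in F^m$. The decomposition
\begin{equation}\label{digits}
F^m=k[t]^m\oplus Tk^m\oplus\cdots\oplus T^{d-1}k^m\oplus T^d\sO^m
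\end{equation}
shows that $\pi$ maps $\sW$ bijectively onto $X$. Hence there is a unique matrix $N\in M_{md}(\sO)$ with columns in $\sW$ such that
\begin{equation}\label{N}
\pi(Nv)=\varphi(\pi(v))=\pi(tv)\qquad\text{for all }v\in k^{md}.
\end{equation}

\begin{lem}\label{volume}
The module $H(E/R)$ is finite, $\Lambda$ is a lattice in $F^m$, and for every $d>c$,
$$[k[t]^m:\Lambda]\cdot|H(E/R)|=\det(1-TN).$$
\end{lem}

\begin{proof}
We have $(t-N)T=1-TN\in{\rm GL}_{md}(\sO)$. So $\Gamma=(t-N)k[t]^{md}$ is a lattice in $F^{md}$, and applying $t-N$ to $F^{md}=k[t]^{md}\oplus T\sO^{md}$ gives
$$F^{md}=\Gamma\oplus\sO^{md}.$$
By \eqref{N}, $\Gamma\subset\ker\pi\subset\sV$. Intersecting with $\sV$, we get $\sV=\Gamma\oplus\sW$. Since $\pi$ maps $\sW$ bijectively onto $X$, it follows that $\ker\pi=\Gamma$ and $X\simeq\sV/\Gamma$.

Let $\Gamma'$ be the intersection of $\Gamma$ with the last summand $F^m$ of $\sV$, and let $\Gamma''$ be the image of $\Gamma$ in $\sV/F^m=k[t]^{m(d-1)}$. On the last summand $\pi$ is $x\mapsto\exp_E(T^dx)$. Taking the kernel and the cokernel of this map, we find
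$$\Gamma'=t^d\Lambda,\qquad k[t]^{m(d-1)}/\Gamma''\simeq H(E/R).$$
The module $\Gamma''$ is free, and it spans $F^{m(d-1)}$ because $\Gamma$ spans $F^{md}$. So it has rank $m(d-1)$, and $H(E/R)$ is finite. It follows that $\Gamma'$ is free of rank $m$, and that a basis of $\Gamma'$ together with lifts of a basis of $\Gamma''$ is a basis of $\Gamma$. Such a basis is linearly independent over $F$, so $\Lambda$ is a lattice.

The matrix of this basis is block triangular, and it differs from $t-N$ by a factor in ${\rm GL}_{md}(k[t])$. Thus
$$\det(t-N)=t^{md}\,[k[t]^m:\Lambda]\cdot|H(E/R)|$$
up to a factor in $k^\times$. That factor is $1$, as both sides are monic. Now divide by $t^{md}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit} (2)]
By Lemma \ref{volume}, it is enough to show that
$$\det(1-TN)\equiv D_{[1,d-1]}\pmod{T^P}\qquad\text{for }d\geq c+3P.$$
Write $N=(N_{ij})_{1\leq i,j\leq d}$ in $m\times m$ blocks. For $v\in k^m$, put $y_j=\varphi(T^jv)$ if $j<d$, and $y_d=\varphi(\exp_E(T^dv))=\exp_E(T^{d-1}v)$. Then \eqref{N} reads
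\begin{equation}\label{column}
\sum_{i=1}^{d-1}T^iN_{ij}v+\exp_E(T^dN_{dj}v)\equiv y_j\pmod{k[t]^m}.
\end{equation}
Comparing coefficients of $T^i$ and using \eqref{monomial}, we get $N_{ij}=\Phi_{ij}$ for $i,j<d$.

Now let $d-P<j\leq d$. By \eqref{estimate},
$$\val(y_j-T^{j-1}v)\geq2(d-P)-c\geq d+P.$$
So \eqref{column} and \eqref{digits} give $N_{j-1,j}=I_m$, $N_{ij}=0$ for all other $i<d$, and $\exp_E(T^dN_{dj}v)\in T^{d+P}\sO^m$. As $\exp_E$ preserves valuations on $T^d\sO^m$, the last relation means $N_{dj}\equiv0\pmod{T^P}$.

Thus over $\sO/T^P\sO$, a walk starting at $d$ is forced to continue $d-1,d-2,\ldots,d-P$. So no closed walk of length less than $P$ visits $d$. By Lemma \ref{walk} we may replace the last block row and the last block column of $N$ by zero, and what remains is $\Phi_{[1,d-1]}$.
\end{proof}

\begin{rem}
For the Carlitz module $\varphi_C(t)=z+\tau$ over $R=k[t]$, one can take $c=0$ and $d=1$. Then \eqref{N} says $\exp_C(TN)=\exp_C(1)-1$. So $L(C/R)=1-TN$ satisfies $\exp_C(L(C/R))=1$, which is Carlitz's formula for the zeta value at $1$ \cite{C}.
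\end{rem}

\section{Proof of Theorem \ref{main}}

\noindent Theorem \ref{limit} proves Theorem \ref{main} when $A_0=zI_n$, for every finite extension $K$ of $k(t)$, separable or not. Now let $E$ be arbitrary. Put $Q=q^n$, $t'=t^Q$ and $F'=k((1/t'))$. Then $R$ is also the integral closure of $k[t']$ in $K$. Since $F=k[t]\otimes_{k[t']}F'$, we have
$$M\otimes_{k[t]}F=M\otimes_{k[t']}F'$$
for every $k[t]$-module $M$. Hence $K_\infty$ does not change when $t$ is replaced by $t'$. Moreover, a $k[t]$-submodule of an $F$-vector space is a lattice over $k[t]$ if and only if it is a lattice over $k[t']$.

Define an abelian $t'$-module $E'$ over $R$ by $\varphi_{E'}(t')=\varphi_E(t)^Q$. By \eqref{power} its constant term is $z^QI_n$, so Theorem \ref{main} holds for $E'$. The modules $E'(B)$ and $\Lie(E')(B)$ are $E(B)$ and $\Lie(E)(B)$ with scalars restricted to $k[t']$, and $\exp_{E'}=\exp_E$ by uniqueness. Therefore $H(E/R)$ is finite, and $\Lie(E)(R)$ and $\exp_E^{-1}(E(R))$ are lattices.

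The extension $F/F'$ is purely inseparable of degree $Q$, so its norm is $x\mapsto x^Q$. Thus $\det_{F'}\sigma=(\det_F\sigma)^Q$ for every endomorphism $\sigma$ of a finite dimensional $F$-vector space. Apply this to a square matrix presenting a finite $k[t]$-module $M$, and to an automorphism taking a lattice $\Lambda_1$ to a lattice $\Lambda_2$. It shows that restricting scalars to $k[t']$ raises both $|M|$ and $[\Lambda_1:\Lambda_2]$ to the $Q$-th power. So the class formula for $E'$ reads
$$\prod_{\fm\in{\rm Max}(R)}\Big(\frac{|\Lie(E)(R/\fm)|}{|E(R/\fm)|}\Big)^Q
=\Big([\Lie(E)(R):\exp_E^{-1}(E(R))]\cdot|H(E/R)|\Big)^Q.$$
The map $x\mapsto x^Q$ is an isomorphism of topological fields from $F$ onto $F'$. Applying its inverse, we conclude that $L(E/R)$ converges and that
$$L(E/R)=[\Lie(E)(R):\exp_E^{-1}(E(R))]\cdot|H(E/R)|.$$
Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

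\bibitem{A} G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem{A2} G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem{ANT} B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro, \emph{A class formula for admissible Anderson modules}, Invent. Math. \textbf{229} (2022), 563--606.

\bibitem{C} L. Carlitz, \emph{On certain functions connected with polynomials in a Galois field}, Duke Math. J. \textbf{1} (1935), 137--168.

\bibitem{CGL} X. Caruso, Q. Gazda and A. Lucas, \emph{Class formulas for effective Anderson motives}, arXiv:2609.17321.

\bibitem{De} F. Demeslay, \emph{A class formula for $L$-series in positive characteristic}, Ann. Inst. Fourier \textbf{72} (2022), 1149--1183.

\bibitem{Dw} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

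\bibitem{F} J. Fang, \emph{Special $L$-values of abelian $t$-modules}, arXiv preprint, January 2014; J. Number Theory \textbf{147} (2015), 300--325. We follow the statement in the preprint.

\bibitem{L} V. Lafforgue, \emph{Valeurs sp\'eciales des fonctions $L$ en caract\'eristique $p$}, J. Number Theory \textbf{129} (2009), 2600--2634.

\bibitem{M} M. Mornev, \emph{Shtuka cohomology and special values of Goss $L$-functions}, arXiv:1808.00839.

\bibitem{T2} L. Taelman, \emph{The Carlitz shtuka}, J. Number Theory \textbf{131} (2011), 410--418.

\bibitem{T} L. Taelman, \emph{Special $L$-values of Drinfeld modules}, Ann. of Math. (2) \textbf{175} (2012), 369--391.

\bibitem{TW} Y. Taguchi and D. Wan, \emph{$L$-functions of $\varphi$-sheaves and Drinfeld modules}, J. Amer. Math. Soc. \textbf{9} (1996), 755--781.

\end{thebibliography}

\end{document}
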